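\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title[Non-toric deformations of $q$-symmetric algebras]
{A short proof that non-toric deformations of $q$-symmetric algebras are unobstructed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matviichuk, Pym and Schedler proved that every non-toric infinitesimal deformation of a generic $q$-symmetric algebra extends to an analytic family, assembled from a filtered deformation and Feigin--Odesskii elliptic algebras. We give a simpler proof. The obstructions along chains are removed by a few lines of linear algebra. We also dispense with the two substantial outside results used in the original argument, namely the classification of smoothable cycles and the computation of the Hilbert series of the elliptic algebras. What is needed from them follows from one difference identity and from the positivity of an $R$-matrix at the cusp.
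\end{abstract}

\maketitle

\section{Introduction}

\subsection{Deformations of polynomial rings}
The coordinate ring of a quantum projective space is a quadratic algebra on $n$ generators with Hilbert series $(1-t)^{-n}$. Such algebras are hard to find, because a random perturbation of the relations $x_ix_j=x_jx_i$ gives a much smaller algebra. The best known examples are the $q$-symmetric algebras and the elliptic algebras of Feigin and Odesskii \cite{FO,Od}. Matviichuk, Pym and Schedler \cite{MPS} produced many more by deforming generic $q$-symmetric algebras. This note gives a short, self-contained proof of their main theorem.

\subsection{$q$-symmetric algebras}
Let $\lambda$ be an alternating complex $n\times n$ matrix, and put $q_{ij}=\exp(\lambda_{ij})$ and
\[
\sfA_q=\bC\langle x_0,\dots,x_{n-1}\rangle/(x_ix_j-q_{ij}x_jx_i).
\]
The torus $(\bC^\times)^n$ rescales the generators, and so splits the space of graded first-order deformations of $\sfA_q$ into weight spaces. A deformation is \emph{non-toric} if its component of weight zero vanishes. When $q$ is generic (Definition~\ref{def:generic}), the non-toric deformations have a basis indexed by the edges of a graph, the \emph{smoothing diagram}, whose components are chains and cycles.

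\subsection{Main result}
By an \emph{analytic family} we mean a quadratic algebra over the ring $\bC\{\eps\}$ of convergent power series whose graded pieces are free modules.

\begin{theoremA}[{\cite[Theorem A]{MPS}}; see Theorem~\ref{thm:main}]
For generic $q$, the non-toric infinitesimal deformations of $\sfA_q$ are jointly unobstructed. Each of them extends to an analytic family. This family is the braided tensor product of a filtered deformation, which comes from the chains and is polynomial in $\eps$, with one Feigin--Odesskii algebra for each cycle.
\end{theoremA}

Here the chains and cycles are formed by the edges that occur in the given deformation. Our genericity hypothesis is slightly weaker than that of \cite{MPS}, since we do not ask the rows of $\lambda$ to sum to zero.

\subsection{Comparison with earlier work}
We keep the plan of \cite{MPS}: treat chains by torus weights, treat cycles by elliptic algebras, and take a braided product. The three difficult steps are done differently.

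\begin{enumerate}
\item \emph{Obstructions along chains.} In \cite[\S5.2]{MPS} these are excluded by a long argument with an array of inequalities between biresidues. We cut the chain in two and use $w\cdot\lambda w=0$ (Lemma~\ref{lem:weights}). Lu and Matviichuk \cite{LM} have proved a Poisson counterpart of the cycle-free case, also by an elementary study of weights.

\item \emph{The shape of a cycle.} Here \cite{MPS} quotes Matviichuk's classification \cite{Mat}. That is a case analysis, valid in every rank, which yields three infinite families and two sporadic matrices. We use nondegeneracy from the start, and deduce the cyclic symmetry of the diagram from the single identity \eqref{eq:key}.

\item \emph{Flatness of the elliptic algebras.} Here \cite{MPS} quotes Chirvasitu, Kanda and Smith \cite{CKS}, who find the Hilbert series by counting zeros of determinants of theta operators. We borrow their symmetrizer, but need only a lower bound for its rank. This bound is visible at $\eps=0$, where the matrix entries are non-negative (Proposition~\ref{prop:flat}). The symmetrizer rests on the Yang--Baxter equation for Belavin's $R$-matrix. We include its derivation from Fay's identity, following Polishchuk \cite{Pol} and Levin, Olshanetsky and Zotov \cite{LOZ}.
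\end{enumerate}

The proof takes for granted only classical material: the Koszul resolution of $\sfA_q$, Gerstenhaber's obstruction theory, Matsumoto's theorem on reduced words, the standard identities for Kronecker's function, and the usual presentation of the three-dimensional Sklyanin algebras. Our flatness statement is local at $\eps=0$, which is all that Theorem~A requires; it does not recover the global results of \cite{CKS}.

\subsection{An example}\label{sec:example}
Take $n=3$ and $\lambda_{02}=\lambda_{10}=\lambda_{21}=\zeta$. Then $q$ is generic as soon as $u=\exp(\zeta)\neq1$, and the smoothing diagram is a triangle. The non-toric deformations are
\[
x_ix_{i+2}-u\,x_{i+2}x_i=\eps\gamma_i\,x_{i+1}^2,\qquad i\in\bZ/3.
\]
If some $\gamma_i$ vanishes, this is a filtered deformation. Otherwise it is a family of Sklyanin algebras. Note that $u^3=1$ is allowed, although the theta-function presentation of the elliptic algebras has a pole there. We treat this value separately in Proposition~\ref{prop:cycledef}.

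\section{$q$-symmetric algebras and their Hochschild cohomology}

\subsection{Torus weights}
Give $x_i$ the weight $\e_i\in\bZ^n$. For $w\in\bZ^n$, let $\HH^p(\sfA_q)^w$ be the cohomology of the Hochschild cochains that raise weights by $w$, and put
\[
N(w)=\{i: w_i=-1\},\qquad \chi_j(w)=\prod_k q_{jk}^{w_k}=\exp\big((\lambda w)_j\big).
\]
The following is well known, and holds for every $q$.

\begin{lemma}\label{lem:HH}
If $\HH^p(\sfA_q)^w\ne0$, then $w_i\ge-1$ for all $i$, $|N(w)|\le p$, and $\chi_j(w)=1$ for all $j\notin N(w)$. If these conditions hold and $|N(w)|=p$, then $\HH^p(\sfA_q)^w$ is one-dimensional.
\end{lemma}

\begin{proof}
The Koszul bimodule resolution \cite{Wam} has a generator $d_S$ of homological degree $|S|$ and weight $\e_S=\sum_{i\in S}\e_i$ for each subset $S$ of the indices. Its differential acts on cochains by
\[
(\mathsf d f)(d_T)=\sum_{j\in T}\pm\Big(\prod_{i\in T,\,i<j}q_{ij}\;x_j\,f(d_{T\setminus j})-\prod_{i\in T,\,i>j}q_{ji}\;f(d_{T\setminus j})\,x_j\Big).
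\]
There are no non-zero cochains of weight $w$ unless all $w_i\geq-1$. In that case they have a basis $f_S$, $S\supseteq N(w)$, where $f_S$ sends $d_S$ to the ordered monomial of weight $w+\e_S$ and kills the other generators. Commuting $x_j$ past this monomial shows that the coefficient of $f_{S\cup j}$ in $\mathsf df_S$ is a non-zero multiple of $\chi_j(w)-1$. If $\chi_j(w)=1$ for all $j\notin N(w)$, the differential therefore vanishes. If $\chi_j(w)\ne1$ for some $j\notin N(w)$, then the component $f_S\mapsto f_{S\cup j}$ exhibits the complex as the cone of an isomorphism, so it is acyclic.
\end{proof}

\subsection{Genericity}
Let $\Delta\subset\bC^n$ be the space of vectors whose entries sum to zero, and let $\Delta_I\subset\Delta$ consist of those supported on a subset $I$. A weight $w\in\bZ^n$ is \emph{relevant} if $w\in\Delta$ and all $w_i\ge-1$. It is \emph{contributing} if it is relevant and $\lambda w$ is supported on $N(w)$.

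\begin{definition}\label{def:generic}
We call $\lambda$ and $q$ \emph{generic} if
\begin{itemize}
\item[(G1)] $\lambda$ is injective on $\Delta$, and
\item[(G2)] every relevant $w$ with $\chi_j(w)=1$ for all $j\notin N(w)$ is contributing.
\end{itemize}
\end{definition}

The standing hypothesis of \cite[\S5]{MPS} is that $\lambda$ has zero row sums, has corank one, and satisfies (G2). The kernel of $\lambda$ is then spanned by $(1,\dots,1)$, so (G1) holds. Condition (G1) is the case $\mathbb T=\bC^\times$ of the nondegeneracy condition in \cite{LM}. From now on, $\lambda$ is generic.

\subsection{Smoothing diagrams}
A contributing weight $\theta$ with $|N(\theta)|=2$ is called \emph{smoothable}, and $N(\theta)$ is its \emph{edge}. The other entries of $\theta$ are non-negative and sum to $2$. The \emph{smoothing diagram} is the graph on $\{0,\dots,n-1\}$ formed by these edges. The next lemma goes back to \cite{MPS20}; see also \cite[\S2.2]{LM}.

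\begin{lemma}\label{lem:edges}
\begin{enumerate}
\item A non-zero contributing weight $\theta$ with $|N(\theta)|\le2$ is smoothable. It is determined by its edge $\{i,j\}$, and $\lambda\theta=c(\e_i-\e_j)$ for some $c\ne0$.
\item If $\theta,\theta'$ are smoothable, with $\lambda\theta=c(\e_i-\e_j)$ and $\lambda\theta'=c'(\e_j-\e_k)$ for $i\ne k$, then
\begin{equation}\label{eq:adjacent}
c\,(1+\theta'_i)=c'(1+\theta_k).
\end{equation}
Hence $(\lambda\theta)_j$ is a negative real multiple of $(\lambda\theta')_j$, and no vertex lies on three edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\lambda\theta$ is non-zero by (G1), it is supported on $N(\theta)$, and its entries sum to $-\theta\cdot\lambda\theta=0$. So it has the stated form. Two smoothable weights with the same edge are proportional by (G1), hence equal. Equation \eqref{eq:adjacent} is the identity $\theta'\cdot\lambda\theta=-\theta\cdot\lambda\theta'$. It shows that $c/c'>0$, and three non-zero numbers cannot be pairwise negative multiples of one another.
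\end{proof}

We identify smoothable weights with their edges. For such a weight $\theta$, with edge $i<j$, let $y_\theta$ be the ordered quadratic monomial of weight $\theta+\e_i+\e_j$. A first-order deformation with relations $x_ix_j-q_{ij}x_jx_i=\eps y_{ij}$ has the Hochschild class of the cochain $d_{\{i,j\}}\mapsto y_{ij}$. By Lemmas \ref{lem:HH} and \ref{lem:edges} and (G2), the non-toric infinitesimal deformations are therefore classified by arbitrary tuples $\gamma=(\gamma_\theta)$ of complex numbers. The tuple $\gamma$ corresponds to the relations
\begin{equation}\label{eq:firstorder}
x_ix_j-q_{ij}x_jx_i\equiv
\begin{cases}\eps\gamma_\theta\, y_\theta&\text{if $\{i,j\}$ is the edge of $\theta$},\\ 0&\text{if $\{i,j\}$ is not an edge}\end{cases}
\pmod{\eps^2},\qquad i<j.
\end{equation}
For a set $K$ of indices, we write $\sfA_K\subset\sfA_q$ for the $q$-symmetric algebra generated by the $x_i$ with $i\in K$.

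\section{Algebra deformations from smoothing diagrams}

\subsection{Cycle-free deformations}
Let $\Sigma$ be a set of edges containing no cycle, and let $\Theta_r$ be the set of sums of $r$ weights from $\Sigma$, with repetitions allowed. The vectors $\lambda\theta$, $\theta\in\Sigma$, are linearly independent, hence so are the weights in $\Sigma$.

\begin{lemma}\label{lem:weights}
If $r\ge2$, a contributing weight $w\in\Theta_r$ has $|N(w)|\ge4$.
\end{lemma}

\begin{proof}
Write $w=\sum\nu_\theta\theta$ and suppose that $|N(w)|\le3$. The edges with $\nu_\theta>0$ form disjoint chains. At an end of such a chain, exactly one term of $\lambda w=\sum\nu_\theta\lambda\theta$ is non-zero, so the end lies in $N(w)$. Thus there is a single chain, say with ends $a$ and $z$. The entries of $w$ off this chain are non-negative.

Suppose first that $N(w)=\{a,z\}$, so that $w$ is smoothable. If $\theta$ is the edge of the chain at $a$, then $(\lambda w)_a=\nu_\theta(\lambda\theta)_a$. Lemma~\ref{lem:edges}(2) forces $w=\theta$, contrary to $r\ge2$.

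So $N(w)=\{a,s,z\}$ for an interior vertex $s$ of the chain. Cut the chain at $s$ and write $w=w'+w''$ accordingly, with $w'$ the part between $a$ and $s$. The vector $\lambda w'$ has sum zero and is supported on this part. It agrees there with $\lambda w$, except at $s$. Hence it is a non-zero multiple of $\e_a-\e_s$, and $w'\cdot\lambda w'=0$ gives $w'_s=w'_a$. No edge of $w''$ contains $a$, so $w''_a\ge0$, and therefore $w'_s=w'_a\le w_a=-1$. Symmetrically $w''_s\le-1$. Thus $w_s\le-2$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:chains}
Let $J$ be a set of indices containing the supports of the weights in $\Sigma$, and let $\gamma\in(\bC^\times)^\Sigma$. Then $\sfA_J[\eps]$ has an associative product $\star=\sum_{r\ge0}\eps^r\mu_r$ in which $\mu_0$ is the given product, $\mu_1$ has class $\gamma$, and $\mu_r$ has weights in $\Theta_r$. The resulting algebra $\sfA_J(\eps)$ is quadratic over $\bC[\eps]$, and is unique up to isomorphism. Its specializations at $\eps\neq0$ are filtered deformations of $\sfA_J$, and up to isomorphism they do not depend on $\eps$ or $\gamma$.
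\end{theorem}

\begin{proof}
For $w\in\Theta_r$, the vector $\lambda w$ is supported in $J$, so $\chi_j(w)=1$ for $j\notin J$. Lemma~\ref{lem:HH} for $\sfA_J$, together with (G2) and Lemma~\ref{lem:weights}, therefore gives
\[
\HH^2(\sfA_J)^w=\HH^3(\sfA_J)^w=0\qquad\text{for }w\in\Theta_r,\ r\ge2.
\]
The rest is standard obstruction theory \cite{Ger}, as in \cite{MPS}. Choose a cocycle $\mu_1$ of class $\gamma$ with weights in $\Theta_1$. Given $\mu_1,\dots,\mu_{r-1}$, the obstruction to associativity in order $\eps^r$ is a $3$-cocycle with weights in $\Theta_r$. It is thus a coboundary, which provides $\mu_r$.

Choose a linear function $\ell:\bZ^n\to\mathbb Q$ equal to $1$ on $\Sigma$. Then $\mu_r$ raises $\ell$ by $r$, while $\ell$ is bounded on the monomials of each degree. So $\star$ is polynomial in $\eps$, and each specialization is filtered by $\ell$, with associated graded algebra $\sfA_J$.

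Grade $\sfA_J[\eps]$ by $\ell$, with $\ell(\eps)=-1$. By the graded Nakayama lemma, the ordered $\star$-monomials form a $\bC[\eps]$-basis. Expanding $x_i\star x_j-q_{ij}x_j\star x_i$ in this basis gives quadratic relations. The algebra they define maps to the free module $\sfA_J[\eps]$, bijectively modulo $\eps$, and hence bijectively, by Nakayama again.

If two such products first differ in order $\eps^r$, the difference is a $2$-cocycle with weights in $\Theta_r$. It equals $\mathsf d\eta$ for some $\eta$ with the same weights: by assumption if $r=1$, and by the vanishing above if $r\geq2$. Conjugating by $1\pm\eps^r\eta$ moves the difference to a higher order. In each degree this process stops, because $\eta$ raises $\ell$ by $r$. This proves uniqueness. Finally, rescaling $\eps$ amounts to rescaling $\gamma$, and the torus acts transitively on $(\bC^\times)^\Sigma$ since $\Sigma$ is linearly independent.
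\end{proof}

\subsection{The shape of a cycle}
Let $I$ be the vertex set of a cycle in the smoothing diagram, and let $m=|I|\ge3$. For $a\in\bZ/m$, write $\overline a$ for its representative in $\{0,\dots,m-1\}$. For a unit $k\in\bZ/m$, put $k'=k^{-1}$ and define an alternating matrix $\FO$ by
\[
\FO_{ij}=\overline{j-i}+\overline{k(j-i)}-m\qquad(i\ne j).
\]

\begin{proposition}\label{prop:shape}
\begin{enumerate}
\item The $m$ weights of the cycle span $\Delta_I$, and $\lambda\Delta_I=\Delta_I$. The unique linear relation among these weights has positive coefficients. All other smoothable weights vanish on $I$, and $m$ is odd.
\item There are a labelling $I=\bZ/m$ and a unit $k$, with $k+1$ also a unit, such that the weights of the cycle are
\begin{equation}\label{eq:FOweights}
-\e_i-\e_{i+1+k'}+\e_{i+1}+\e_{i+k'},\qquad i\in\bZ/m,
\end{equation}
and $\lambda_{ij}=\zeta\,\FO_{ij}$ for all $i,j\in I$ and some constant $\zeta$.
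\end{enumerate}
\end{proposition}

\begin{proof}
Only (G1) is used, so we are free to rescale $\lambda$. Label $I$ by $\bZ/m$ in cyclic order, and let $\theta^j$ be the weight of the edge $\{j,j+1\}$. By Lemma~\ref{lem:edges} we may assume that
\[
\beta_j\,\lambda\theta^j=\e_j-\e_{j+1}\qquad\text{with all }\beta_j>0.
\]

(1) Summing over $j$ and using (G1) gives $\sum\beta_j\theta^j=0$. The entries of the $\theta^j$ outside $I$ are non-negative, so they vanish. The vectors $\lambda\theta^j$ span $\Delta_I$, hence so do the $\theta^j$, and $\lambda\Delta_I=\Delta_I$. Thus $\lambda$ is a nondegenerate alternating form on $\Delta_I$, and $m$ is odd. Any other smoothable weight $\theta$ has its edge outside $I$, so $\theta_j-\theta_{j+1}=-\beta_j\,\theta^j\cdot\lambda\theta=0$ for $j\in I$. So $\theta$ is constant on $I$. Its positive entries sum to $2<m$, so the constant is zero.

(2) Let $b$ be the alternating $I\times I$ matrix with zero row sums that inverts $\lambda$ on $\Delta_I$. The equation $b(\e_j-\e_{j+1})=\beta_j\theta^j$ says that
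\begin{equation}\label{eq:steps}
b_{j+1,l}-b_{jl}=\beta_j\theta^j_l,\qquad b_{jl}-b_{j,l+1}=\beta_l\theta^l_j .
\end{equation}
In particular $b_{j,j+1}=\beta_j$. Going from $(j,l)$ to $(j+1,l+1)$ in the two possible ways gives
\begin{equation}\label{eq:twoways}
b_{jl}-b_{j+1,l+1}=\beta_l\theta^l_j-\beta_j\theta^j_{l+1}=\beta_l\theta^l_{j+1}-\beta_j\theta^j_l .
\end{equation}
If $x-y=x'-y'$, then this number also equals $\min(x,x')-\min(y,y')$. Hence
\begin{equation}\label{eq:key}
b_{jl}-b_{j+1,l+1}=\beta_lM_{lj}-\beta_jM_{jl},\qquad\text{where }M_{jl}=\min(\theta^j_l,\theta^j_{l+1}).
\end{equation}
We have $M_{jl}=-1$ for $l=j-1,j,j+1$. Otherwise $M_{jl}=0$, unless $\theta^j=\e_l+\e_{l+1}-\e_j-\e_{j+1}$. In that case $M_{jl}=1$, and we draw an arrow $j\to l$. At most one arrow leaves each $j$. Summing \eqref{eq:key} over $l$ gives
\begin{equation}\label{eq:laplace}
\beta_{j-1}+\beta_{j+1}-2\beta_j=\sum_{l:\,l\to j}\beta_l-\sum_{l:\,j\to l}\beta_j .
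\end{equation}

We claim that there are no arrows. If there is one, then $m\ge5$. Following arrows backwards, we reach either a directed cycle or an index that emits an arrow but receives none.

\emph{A directed cycle.} The weights $\theta^j$ along it sum to zero. By (1), it passes through every $j$ and all the $\beta_j$ are equal. So there are exactly $m$ arrows. Summing \eqref{eq:key} over $j$ with $l=j+d$ shows that there are as many arrows $j\to j+d$ as arrows $j\to j-d$. Since $d\neq-d$ for $d\ne0$, the number of arrows is even. But $m$ is odd.

\emph{An index $j$ that emits an arrow but receives none.} By \eqref{eq:laplace}, $\beta_j=\beta_{j-1}+\beta_{j+1}$, so $t=\beta_{j+1}/\beta_j$ lies in $(0,1)$. For $l=j+2,\dots,j+m-2$ we have $M_{lj}=0$. By \eqref{eq:steps}, columns $l$ and $l+1$ of $b$ then agree in row $j$ or in row $j+1$, and these two rows are congruent modulo $\beta_j\bZ$. So the $m-2$ entries $b_{j,j+2},\dots,b_{j,j+m-1}$ are all congruent to $b_{j+1,j+2}=\beta_{j+1}$. Their sum is $-\beta_j$, so $(m-2)t\in\bZ$. Thus $t$ and $1-t$ are fractions with odd denominator greater than $1$. By \eqref{eq:adjacent},
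\[
t=\frac{1+\theta^j_{j+2}}{1+\theta^{j+1}_j},\qquad 1-t=\frac{1+\theta^j_{j-1}}{1+\theta^{j-1}_{j+1}},
\]
which forces $\theta^{j+1}_j=\theta^{j-1}_{j+1}=2$. Consequently $\theta^{j+1}_{j-1}=\theta^{j-1}_{j+2}=0$, and the second equality in \eqref{eq:twoways}, for the pair $(j-1,j+1)$, reads $0=2\beta_{j+1}-2\beta_{j-1}$. So $t=1/2$, a contradiction. This proves the claim.

Now \eqref{eq:laplace} shows that $\beta_j$ is constant, and \eqref{eq:key} shows that $b_{jl}=b_{j+1,l+1}$. Hence $\theta^j=T^j\theta^0$, where $T$ is the cyclic shift. By \eqref{eq:twoways}, $\theta^0_{l+1}=\theta^l_0=\theta^0_{-l}$. So $\theta^0$ is invariant under the involution $l\mapsto1-l$, which has just one fixed point. Therefore, for some $s$,
\[
\theta^0=-\e_0-\e_1+\e_s+\e_{1-s}=-(1-T^s)(1-T^{1-s})\e_0 .
\]
The $\theta^j$ span a space of dimension $m-1$, so $s$ and $1-s$ are units. Dividing all labels by $s$ gives \eqref{eq:FOweights}, with $k'=(1-s)/s$. Also $k+1=k/s$ is a unit.

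It remains to find $\lambda$. We have $\FO_{ij}=h(j-i)+h(k(j-i))$, where $h(0)=0$ and $h(a)=\overline a-m/2$ otherwise. Put $\nabla_af(d)=f(d+a)-f(d)$. As functions of $d$,
\[
\nabla_1h(d)=1-\tfrac m2(\delta_{d,0}+\delta_{d,-1}),\qquad \nabla_{k'}h(kd)=1-\tfrac m2(\delta_{d,0}+\delta_{d,-k'}).
\]
Applying $\FO$ to the weight \eqref{eq:FOweights} gives a vector whose entry in position $i-d$ is
\[
-\nabla_1\nabla_{k'}\big(h(d)+h(kd)\big)=m(\delta_{d,-1-k'}-\delta_{d,0}).
\]
This vector is $-m(\e_i-\e_{i+1+k'})$. Since $\beta_j$ is constant, the matrix $(\lambda_{ij}-\zeta\FO_{ij})_{i,j\in I}$ kills $\Delta_I$ for a suitable $\zeta$. It is alternating of rank at most one, so it is zero.
\end{proof}

\subsection{Deforming along a cycle}
Fix $m$ and $k$ as in Proposition~\ref{prop:shape}. For $0<|\eps|<1$, put $p=\eps^{m^2}$ and
\[
\vartheta(X)=\prod_{a\ge0}(1-p^aX)(1-p^{a+1}/X),\qquad
\vartheta_r(u)=e^{\pi\sqrt{-1}\,r/m}\,\eps^{r(r-m)/2}\,u^r\,\vartheta(u^m\eps^{mr}).
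\]
By Jacobi's triple product, the $\vartheta_r$, $r\in\bZ/m$, are the theta functions of order $m$ used in \cite{CKS,MPS}, up to a common constant. The modular parameter $\tau$ and the argument $z$ are given by $\eps=e^{2\pi\sqrt{-1}\tau/m}$ and $u=e^{2\pi\sqrt{-1}z}$. The \emph{Feigin--Odesskii algebra} $Q_{m,k}(\eps,u)$ has generators $x_i$, $i\in\bZ/m$, and relations
\begin{equation}\label{eq:FOrel}
\sum_{r\in\bZ/m}\frac{\vartheta_{j-i+r(k-1)}(1)}{\vartheta_{kr}(u)\,\vartheta_{j-i-r}(u^{-1})}\,x_{j-r}x_{i+r}=0,\qquad i,j\in\bZ/m.
\end{equation}

The coefficients are values of Kronecker's function $\phi(X,Y)=C\,\vartheta(XY)/\vartheta(X)\vartheta(Y)$, where $C=\prod_{a\ge1}(1-p^a)^2$. We use the following classical facts; see \cite[\S3]{Zag} and \cite{LOZ}. First, $\phi(X^{-1},Y^{-1})=-\phi(X,Y)$, and
\[
\phi(X,Y)=\Big(\sum_{a,b\ge0}-\sum_{a,b<0}\Big)p^{ab}X^aY^b\qquad\text{for }|p|<|X|,|Y|<1 .
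\]
Second, with $\wp(X)=\sum_{a\in\bZ}p^aX/(1-p^aX)^2=\wp(X^{-1})$, we have
\begin{align*}
\phi(X,Y)\phi(X,Y^{-1})&=\wp(X)-\wp(Y),\\
\phi(X,Y)\phi(X',Y')&=\phi(XX',Y)\,\phi(X',Y'/Y)+\phi(XX',Y')\,\phi(X,Y/Y').
\end{align*}
The last equation is Fay's identity.

Write the group $\bZ/m\times\bC^\times$ additively. For elements $A=(r,u)$ and $B=(s,v)$, put
\[
F(A,B)=C\,\frac{\vartheta_{r+s}(uv)}{\vartheta_r(u)\,\vartheta_s(v)}=\eps^{rs}u^sv^r\,\phi(u^m\eps^{mr},v^m\eps^{ms}),\qquad P(A)=\wp(u^m\eps^{mr}).
\]
The factor $\eps^{rs}u^sv^r$ is bimultiplicative on $\bZ\times\bC^\times$. Hence $F(-A,-B)=-F(A,B)$, and
\begin{align}
F(A,B)F(A,-B)&=P(A)-P(B),\label{eq:wp}\\
F(A,B)F(A',B')&=F(A+A',B)F(A',B'-B)+F(A+A',B')F(A,B-B').\label{eq:fay}
\end{align}
In the series for $F$, we sum the terms not involving $\eps$ and obtain
\begin{equation}\label{eq:series}
F(A,B)=\frac{\delta_{r,0}\,u^{\overline s}}{1-u^m}+\frac{\delta_{s,0}\,v^{\overline r}}{1-v^m}-\delta_{r,0}\delta_{s,0}
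+\sum_{\substack{a\equiv r,\ b\equiv s\\ ab>0}}\operatorname{sgn}(a)\,\eps^{ab}u^bv^a .
\end{equation}
This converges for $|\eps|<|u|,|v|<|\eps|^{-1}$, and extends $F$ to $\eps=0$.

Let $\sfV$ be the span of the $x_i$, and define an operator on $\sfV\otimes\sfV$ by
\[
R(u,v)(x_i\otimes x_j)=\sum_{s\in\bZ/m}F\big((k(j-i-s),u),(s,v)\big)\,x_{i+s}\otimes x_{j-s}.
\]
We abbreviate $R(v)=R(u,v)$. Substituting $s=j-i-r$ shows that the relations \eqref{eq:FOrel} span the image of $R(u^{-1})$, and we use this to define $Q_{m,k}$ at $\eps=0$ as well. The next lemma is known; its short proof is given at the end of this subsection.

\begin{lemma}\label{lem:YB}
We have $R(u)R(u^{-1})=0$ and
\[
R_{12}(v)R_{23}(vw)R_{12}(w)=R_{23}(w)R_{12}(vw)R_{23}(v).
\]
\end{lemma}

\begin{proposition}\label{prop:flat}
Let $\Omega$ be the set of pairs $(\eps,u)$ with $u^m\ne1$ and $|\eps|<\min(|u|,|u|^{-1})$. At every point of $\Omega$, and for every $d$,
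\begin{equation}\label{eq:bound}
\dim Q_{m,k}(\eps,u)_d\ \ge\ \binom{m+d-1}{d}.
\end{equation}
\end{proposition}

\begin{proof}
The inequality says that certain minors of a holomorphic matrix vanish. Since $\Omega$ is connected, it is enough to prove it near $(0,\frac12)$.

Take a reduced wiring diagram for the longest permutation of $d$ strands, numbered $1,\dots,d$ in their initial order. To a crossing of strands $a<b$ in positions $l,l+1$, attach the operator $R_{l,l+1}(u^{b-a})$ on $\sfV^{\otimes d}$. Let $S_d$ be the composite of these operators. Any two reduced diagrams are related by braid moves (Matsumoto's theorem), so $S_d$ is independent of the diagram by Lemma~\ref{lem:YB}. Any adjacent pair of strands can be crossed first, so $S_d$ has $R_{l,l+1}(u)$ as a right factor for every $l$. As $R(u)R(u^{-1})=0$, the operator $S_d$ kills the ideal of relations in degree $d$. Thus $\dim (Q_{m,k})_d\ge\operatorname{rank}S_d$.

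At $\eps=0$, formula \eqref{eq:series} gives
\begin{equation}\label{eq:cusp}
R(v)(x_i\otimes x_j)=\frac{v^{\overline{k(j-i)}}}{1-v^m}\,x_i\otimes x_j+\frac{u^{\overline{j-i}}}{1-u^m}\,x_j\otimes x_i-\delta_{ij}\,x_i\otimes x_i .
\end{equation}
For $0<u,v<1$, this matrix preserves torus weights, has non-negative entries, and has a positive diagonal. The same is then true of $S_d$ at $(0,\frac12)$. So $S_d$ is non-zero on each of the $\binom{m+d-1}d$ weight spaces of $\sfV^{\otimes d}$. Its rank is at least this number at $(0,\frac12)$, and hence nearby.
\end{proof}

\begin{proposition}\label{prop:cycledef}
Let $I$ be a cycle, and let $\gamma_\theta\ne0$ for each of its edges. Then the corresponding infinitesimal deformation of $\sfA_I$ extends to an analytic family whose fibres at small $\eps\neq0$ are Feigin--Odesskii algebras.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:shape}(1), the vectors $(\theta,1)$, for $\theta$ in the cycle, are linearly independent. So rescaling the generators and $\eps$ acts transitively on the tuples $\gamma$ with non-zero entries, and it suffices to extend one such tuple. By Proposition~\ref{prop:shape}(2), we have $q_{ij}=u^{\FO_{ij}}$ on $I$, where $u=\exp(\zeta)$.

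Suppose that $u^m\ne1$. By \eqref{eq:cusp}, at $\eps=0$ the relation $R(u^{-1})(x_i\otimes x_j)$ vanishes if $i=j$, and is otherwise a non-zero multiple of $x_ix_j-u^{\FO_{ij}}x_jx_i$. So the fibre of $Q_{m,k}(\eps,u)$ at $\eps=0$ is $\sfA_I$. By \eqref{eq:bound}, the rank of each graded piece over $\bC\{\eps\}$ is at least its dimension modulo $\eps$. Hence the graded pieces are free.

The terms of order $\eps$ in \eqref{eq:series} come from $a=b=\pm1$, and so occur only if $j-i=\pm(1+k')$, that is, on the edges of the cycle. These two values of $j-i$ are distinct. For $j=i+1+k'$, the term is $\eps\,x_{i+1}x_{i+k'}$. Comparing with \eqref{eq:FOweights}, we get \eqref{eq:firstorder} with all $\gamma_\theta\ne0$.

Now suppose that $u^m=1$. Then $q_{ij}=u^{(k+1)(j-i)}$ on $I$. Given distinct $i,j\in I$, choose $l$ with $2l=i+j$, and put $w=2\e_l-\e_i-\e_j$. Then $\chi_a(w)=1$ for $a\in I$, and also for $a\notin I$ because $\lambda\Delta_I=\Delta_I$. By (G2), $w$ is smoothable. So every pair in $I$ is an edge, which forces $m=3$ and $k=1$.

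Let $\mathsf S(\alpha,\beta)$ be the algebra with relations $x_ix_{i+2}-\alpha\,x_{i+2}x_i=\beta\,x_{i+1}^2$, $i\in\bZ/3$. For $(\eps,u')$ near $(0,\frac12)$, the algebra $Q_{3,1}(\eps,u')$ is a quotient of $\mathsf S(\alpha,\beta)$, where \eqref{eq:series} gives
\[
\alpha=u'+O(\eps^2),\qquad \beta=\eps\,(1-u'^3)/u'+O(\eps^2).
\]
These pairs $(\alpha,\beta)$ fill an open subset of $\bC^2$. So the bound \eqref{eq:bound} holds for $\mathsf S(\alpha,\beta)$ on an open set, and hence everywhere. As before, it follows that $\mathsf S(u,\eps)$ is an analytic family, and it visibly has all $\gamma_\theta\neq0$. For small $\eps\ne0$, its associated cubic $u(X^3+Y^3+Z^3)+\eps^2XYZ=0$ is smooth. It is thus an elliptic Sklyanin algebra, that is, an algebra $Q_{3,1}$ in its usual presentation \cite{ATV,Od}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:YB}]
All identities are between meromorphic functions, so we may take the parameters generic. Fix $i,j$, and put $A_s=(k(j-i-s),u)$ and $B_s=(s,v)$. The coefficient of $x_{i+c}\otimes x_{j-c}$ in $R(v^{-1})R(v)(x_i\otimes x_j)$ is
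\[
\sum_sF(A_s,B_s)\,F(A_{s+c},-B_{s-c}).
\]
For $c\ne0$, apply \eqref{eq:fay} to the pairs $(A_s,B_s)$ and $(-A_{s+c},B_{s-c})$. It shows that the summand is $g(s)-g(s-c)$, where $g(s)=F((kc,1),B_s)\,F(A_{s+c},(c,1))$. So the sum vanishes. For $c=0$, the sum is $\psi(u)-\psi(v)$ by \eqref{eq:wp}, where $\psi(v)=\sum_sP(s,v)=\psi(v^{-1})$. Hence
\begin{equation}\label{eq:unitary}
R(v^{-1})R(v)=R(v)R(v^{-1})=\psi(u)-\psi(v),
\end{equation}
and $v=u$ gives the first assertion.

Next put $Z(v)=R_{13}(u^2,v)$. We claim that
\begin{equation}\label{eq:AYBE}
R_{12}(v)R_{23}(v')=R_{23}(v'/v)Z(v)+Z(v')R_{12}(v/v').
\end{equation}
Indeed, apply the three products to $x_l\otimes x_i\otimes x_j$ and take the coefficient of $x_{l+s}\otimes x_{i+s'-s}\otimes x_{j-s'}$. Each gives a single term, and these are the three terms of \eqref{eq:fay}, in order, for
\[
A=(k(i+s'-l-s),u),\quad B=(s,v),\quad A'=(k(j-i-s'),u),\quad B'=(s',v').
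\]
Now use \eqref{eq:AYBE} to expand $R_{12}(v)R_{23}(vw)$ on the left side of the second assertion, and $R_{12}(vw)R_{23}(v)$ on its right side. By \eqref{eq:unitary}, both sides become
\[
R_{23}(w)Z(v)R_{12}(w)+\big(\psi(u)-\psi(w)\big)Z(vw).\qedhere
\]
\end{proof}

\subsection{General deformations}
Let $\gamma$ be any non-toric infinitesimal deformation. Let $I_1,\dots,I_g$ be the cycles on all of whose edges $\gamma$ is non-zero, and let $J$ be the set of remaining vertices. The other edges with $\gamma_\theta\ne0$ form a cycle-free set $\Sigma$, whose weights are supported in $J$ by Proposition~\ref{prop:shape}(1). Let $\sfA_J(\eps)$ and $\sfA_{I_s}(\eps)$ be the families provided by Theorem~\ref{thm:chains} and Proposition~\ref{prop:cycledef}.

\begin{theorem}\label{thm:main}
The braided tensor product
\[
\sfA_J(\eps_0)\otimes_q\sfA_{I_1}(\eps_1)\otimes_q\dots\otimes_q\sfA_{I_g}(\eps_g)
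\]
is a well-defined quadratic algebra, and a flat deformation of $\sfA_q$ over $\bC\{\eps_0,\dots,\eps_g\}$. At any values of the parameters where the factors are defined, its Hilbert series is the product of theirs. Setting $\eps_0=\dots=\eps_g=\eps$ gives an analytic family extending $\gamma$.
\end{theorem}

\begin{proof}
Let $L_J\subset\bZ^J$ be the lattice generated by $\Sigma$, and let $L_{I_s}=\bZ^{I_s}\cap\Delta$. For each block $K\in\{J,I_1,\dots,I_g\}$, the corresponding factor is graded by $\bZ^K/L_K$. Moreover $\lambda L_K$ is supported in $K$, by Lemma~\ref{lem:edges}(1) and Proposition~\ref{prop:shape}(1). So for distinct blocks $K$ and $K'$, the pairing $(w,w')\mapsto\exp(w\cdot\lambda w')$ descends to a bicharacter on $\bZ^K/L_K\times\bZ^{K'}/L_{K'}$.

For elements $y,y'$ of degrees $w,w'$ in different factors, we may therefore impose $yy'=\exp(w\cdot\lambda w')\,y'y$. This rule makes the ordinary tensor product of the factors an associative algebra, which proves the assertions about flatness and Hilbert series. The algebra is presented by the relations of the factors, together with $x_ix_j=q_{ij}x_jx_i$ for $i$ and $j$ in different blocks. It is thus quadratic, and when all the parameters equal $\eps$, it satisfies \eqref{eq:firstorder}.
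\end{proof}

\begin{thebibliography}{99}

\bibitem{ATV} M.~Artin, J.~Tate and M.~Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol.~I, Progr. Math. 86, Birkh\"auser, 1990, 33--85.

\bibitem{CKS} A.~Chirvasitu, R.~Kanda and S.~P.~Smith, \emph{Elliptic R-matrices and Feigin and Odesskii's elliptic algebras}, Selecta Math. (N.S.) 29 (2023); arXiv:2006.12283.

\bibitem{Ger} M.~Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. 79 (1964), 59--103.

\bibitem{LOZ} A.~Levin, M.~Olshanetsky and A.~Zotov, \emph{Planck constant as spectral parameter in integrable systems and KZB equations}, arXiv:1408.6246.

\bibitem{LM} J.-H.~Lu and M.~Matviichuk, \emph{Deformations of $\mathbb T$-log-symplectic log-canonical Poisson structures and symmetric Poisson CGL extensions}, arXiv:2503.05644.

\bibitem{Mat} M.~Matviichuk, \emph{Elliptic log symplectic brackets on projective bundles}, arXiv:2310.05284.

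\bibitem{MPS20} M.~Matviichuk, B.~Pym and T.~Schedler, \emph{A local Torelli theorem for log symplectic manifolds}, arXiv:2010.08692.

\bibitem{MPS} M.~Matviichuk, B.~Pym and T.~Schedler, \emph{Creating quantum projective spaces by deforming $q$-symmetric algebras}, arXiv:2411.10425.

\bibitem{Od} A.~V.~Odesskii, \emph{Elliptic algebras}, Russian Math. Surveys 57 (2002), 1127--1162.

\bibitem{FO} A.~V.~Odesskii and B.~L.~Feigin, \emph{Sklyanin's elliptic algebras}, Funct. Anal. Appl. 23 (1989), 207--214.

\bibitem{Pol} A.~Polishchuk, \emph{Classical Yang--Baxter equation and the $A_\infty$-constraint}, Adv. Math. 168 (2002), 56--95.

\bibitem{Wam} M.~Wambst, \emph{Complexes de Koszul quantiques}, Ann. Inst. Fourier 43 (1993), 1089--1156.

\bibitem{Zag} D.~Zagier, \emph{Periods of modular forms and Jacobi theta functions}, Invent. Math. 104 (1991), 449--465.

\end{thebibliography}

\end{document}
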